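\documentclass[amsmath,amssymb,aps,prl,onecolumn]{revtex4-2}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{The minimum of the opposite-spin density-density correlations in the two-dimensional BCS-BEC crossover: Exact Results in the BCS and Bose Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the opposite-spin correlation function $g_{\up\dn}$ of the two-dimensional Fermi gas with contact attraction falls below one on both sides of the BCS-BEC crossover, and we find the asymptotic depth of the minimum. The results hold for the exact many-body state in the zero-range and thermodynamic limits. In the BCS regime we obtain $g_{\up\dn}-1$ in closed form to leading order in $1/\ln\kF a$. The minimum lies at $\kF r\approx1.94$ and has depth $0.211/\ln\kF a$. It is caused by Pauli blocking and survives far above the saddle-point transition temperature, where Gaussian pair-fluctuation theory gives $g_{\up\dn}=1$. In the Bose regime the depth tends to one, the largest possible value.
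\end{abstract}

\maketitle

\textit{Introduction:} Quantum gas microscopes now resolve the atoms of a continuum Fermi gas below the interparticle distance. In two-dimensional (2D) $^6$Li they show that $g_{\up\dn}$ drops below one near $\kF r=2$, although opposite spins attract, and auxiliary-field Monte Carlo calculations confirm this~\cite{Daix}. A BCS state cannot produce the effect, because it has $g_{\up\dn}\ge1$~\cite{Obeso}. Kaschewski, Pelster and S\'a de Melo~\cite{KPS} obtained a minimum from Gaussian pair fluctuations, with an equation of state fixed by the Pauli principle, and evaluated its position and depth numerically at zero temperature. Castin~\cite{Castin} obtained it from linearized time-dependent BCS theory. He also pointed out that the zero-temperature sum rule $\int(g_{\up\dn}-1)=0$ requires anticorrelations somewhere. The sum rule fixes neither their position nor their size, and neither approximation comes with an error estimate.

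More is known about the energy. Its weak-coupling expansion is classical~\cite{ERZ}, and Monte Carlo data in the Bose regime fit a gas of repulsive dimers~\cite{BG}. There are rigorous expansions for dilute repulsive fermions~\cite{LSS,GHNS,HSS}, and stability of the equal-mass zero-range gas was proved very recently~\cite{Stab}. We know of no comparable result for $g_{\up\dn}$ at the interparticle distance.

Here we determine the depth of the minimum in both limits without any approximation scheme. On the BCS side we also find the whole profile, at zero and at low temperature. It shows that the mechanism at weak coupling is not the one contained in Ref.~\cite{KPS}. Two exact identities underlie the results, and the proofs are given in the End Matter.

\textit{Correlation functions:} We use units $\hbar=k_{\rm B}=2m=1$ and regularize the interaction on a square lattice of spacing $d$ in a periodic box of side $L$. We write $\int\dd x=d^2\sum_x$ and $\int_k=L^{-2}\sum_k$. The Hamiltonian is
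\begin{equation}
H=K-U\int\dd x\,b_x^\dagger b_x,\qquad b_x=\psi_\dn(x)\psi_\up(x),\qquad
\frac1U=\int_k\frac1{2\varepsilon_k+\varepsilon_{\rm B}},
\end{equation}
where $K$ is the kinetic energy with dispersion $\varepsilon_k=2d^{-2}\sum_{i=1,2}(1-\cos k_id)$. The binding energy and the scattering length are related by $\varepsilon_{\rm B}=8e^{-2\gamma_{\rm E}}/a^2$, and we set $\eta=\ln\kF a$.

Each spin $s=\up,\dn=+,-$ has as many atoms as there are wave vectors with $|k|\le\kF$. Its density is $n=\kF^2/4\pi$, its momentum distribution is $n_k$, and $T_{\rm F}=\kF^2$. Averages refer to the canonical Gibbs state, which at $T=0$ is the uniform mixture of ground states. We study
\begin{equation}
g_{ss'}(r)=n^{-2}\|\psi_{s'}(r)\psi_s(0)\|^2,\qquad \|X\|=\langle X^\dagger X\rangle^{1/2}.
\end{equation}
We let $d\to0$ and then $L\to\infty$ at fixed $\eta$, along any sequence on which $g_{ss'}$ converges weakly as a measure. Terms that vanish in this limit are dropped. The letter $C$ denotes positive constants independent of $d$, $L$ and $\eta$. The depth $h_{\min}$ is defined by letting $1-h_{\min}$ be the largest constant that lies below $g_{\up\dn}$.

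\textit{Exact identities:} For a real even function $f_k$ let $f(x)=\int_kf_ke^{ik\cdot x}$, with $L^1$ and $L^2$ norms $|f|_1$ and $|f|_2$. The smeared field $c_s(f,x)=\int\dd y\,f(y-x)\psi_s(y)$ has operator norm $|f|_2$. The operator $\Delta_x=Ub_x$ takes the place of the order parameter, and $\|\Delta\|^2$ is proportional to Tan's contact~\cite{WC}. Omitted positions are $x=0$.

The first identity expresses the Pauli principle. Let $S=-S$ be a set of wave vectors, let $\zeta_k>0$ be even on $S$, and put $v^\tau=1_Se^{-\tau\zeta}$. Define
\begin{gather}
A_s(\tau,x)=2c_s(\zeta v^\tau,x)-s\,c^\dagger_{-s}(v^\tau,x)\Delta_x,\nonumber\\
\cA=\sum_s\int_0^\infty\!\dd\tau\,\|A_s(\tau,0)\|^2,\qquad
\cB=\sum_s\int_0^\infty\!\dd\tau\,\|c_s(v^\tau)\Delta\|^2 .
\label{AB}
\end{gather}
With $b^S=c_\dn(1_S)c_\up(1_S)$ we have
\begin{equation}
\frac{\cA+\cB}{2}=2\int_{k\in S}\zeta_kn_k-2\,{\rm Re}\langle\Delta^\dagger b^S\rangle+\|\Delta\|^2\int_{k\in S}\frac1{2\zeta_k}.
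\label{SOS}
\end{equation}
To see this, expand the squares. The terms without $\Delta$ give $\int\dd\tau\,2\zeta^2e^{-2\tau\zeta}=\zeta$ for each spin. The cross terms of the two spins combine into $-\partial_\tau[c_\dn(v^\tau)c_\up(v^\tau)]$, whose integral is $b^S$. The terms quadratic in $\Delta$ combine into $\Delta^\dagger(cc^\dagger+c^\dagger c)\Delta=|v^\tau|_2^2\Delta^\dagger\Delta$, so that all three-body terms cancel.

The second identity expresses stationarity. Let
\begin{equation}
O_r(f)=c_\dn(f,r)c_\up(f,0),\qquad X_r(f,f')=O_r(f)^\dagger O_r(f').
\end{equation}
Then $\langle[X_r,H]\rangle=0$ reads
\begin{gather}
\langle[X_r(f,f'),K]\rangle=\int\dd z\,\big\langle O_r(f)^\dagger M_z(f')\Delta_z-\Delta_z^\dagger M_z(f)^\dagger O_r(f')\big\rangle,
\label{stat}\\
M_z(f)=[O_r(f),b_z^\dagger]=f(z)f(z-r)-f(z)\psi_\dn^\dagger(z)c_\dn(f,r)-f(z-r)\psi_\up^\dagger(z)c_\up(f,0).\nonumber
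\end{gather}
Both identities hold at every coupling and temperature.

\textit{BCS regime:} Our first result is that, as $\eta\to+\infty$, uniformly in $r\ne0$ and in $0\le T\le T_{\rm F}/\eta$,
\begin{equation}
g_{\up\dn}(r)=1+\frac{\Phi(\kF|r|)}{\eta}+\cR(r)+o\Big(\frac1\eta\Big)\Big[1+\ln_+\frac1{\kF|r|}\Big].
\label{BCS}
\end{equation}
Here $\ln_+=\max(\ln,0)$. The remainder $\cR$ is nonnegative, and its average over any square of side $1/\kF$ is at most $C\eta^{-2}\ln\eta$. The profile is
\begin{equation}
\Phi(\varrho)=2\int_0^\infty\!\dd t\;G(\varrho\cosh t)^2-2G(\varrho)^2,\qquad G(\varrho)=\frac{2J_1(\varrho)}{\varrho}.
\label{Phi}
\end{equation}

The first term of $\Phi$ is two-body scattering averaged over the Fermi sea. It is positive and behaves as $-2\ln\varrho$ at short distance. The second term comes from Pauli blocking of the final states, and it equals twice the Pauli hole $g_{\up\up}-1=-G^2$ of the ideal gas. In physical terms, an $\up$ atom is surrounded by a deficit of other $\up$ atoms, and this deficit makes the region less attractive to $\dn$ atoms.

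Since $\int_0^\infty\dd t/\cosh^2t=1$, we have $\int_0^\infty\Phi\,\varrho\,\dd\varrho=0$, in agreement with the sum rule of Ref.~\cite{Castin}. Hence $\min\Phi<0$. Equation~(\ref{BCS}) bounds $g_{\up\dn}$ from below everywhere, and from above on average over any small fixed square. Evaluating the minimum of $\Phi$ from its series, given in the End Matter, we obtain
\begin{equation}
\lim_{\eta\to+\infty}\eta\,h_{\min}=-\min\Phi\approx0.211,\qquad \kF r_{\min}\approx1.94 .
\label{depth}
\end{equation}
The position is that of the measured dip, $\kF r\sim2$~\cite{Daix}.

The temperature range in Eq.~(\ref{BCS}) separates the two mechanisms. In Ref.~\cite{KPS}, $g_{\up\dn}-1$ is built from the anomalous Green's function and from the vertex that couples density to pair fluctuations. Both vanish with the saddle-point order parameter. That theory therefore gives $g_{\up\dn}=1$ above a temperature of order $T_{\rm F}e^{-\eta}$, whereas the exact minimum retains its full leading depth at the much higher temperature $T_{\rm F}/\eta$.

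\textit{Bose regime:} Our second result holds for $T=0$ and $\eta\le-C$. Let $\Lambda$ and $\Lambda'$ be squares of side $R\ge2a$ at a distance $R$ from each other. Then
\begin{align}
\frac1{R^4}\int_\Lambda\dd x\int_{\Lambda}\dd y\;g_{\up\up}(y-x)&\le C\,\frac{\ln^3(R/a)}{|\eta|},
\label{BECuu}\\
\frac1{R^4}\int_\Lambda\dd x\int_{\Lambda'}\dd y\;g_{\up\dn}(y-x)&\le C\,\frac{\ln^3(R/a)}{|\eta|}+Ce^{2|\eta|-R/(Ca)}.
\label{BECud}
\end{align}
The exponential accounts for two atoms of the same dimer. It is negligible once $R$ is a large multiple of $a|\eta|$, and this choice gives
\begin{equation}
1-C\,\frac{\ln^3|\eta|}{|\eta|}\le h_{\min}\le1 .
\label{BECdepth}
\end{equation}
Thus opposite spins avoid each other almost completely just outside the dimer, even though the microscopic interaction is purely attractive. Equation~(\ref{BECuu}) shows that the equal-spin hole extends at least to $a\exp(|\eta|^{1/3}/C)$, far beyond the dimer size. The repulsion between dimers is not assumed. We derive it from Eq.~(\ref{SOS}).

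\textit{Conclusions:} The exact 2D gas has opposite-spin anticorrelations whenever $|\ln\kF a|$ is large enough. Their depth is $0.211/\ln\kF a$ in the BCS limit, where the profile is Eq.~(\ref{Phi}), and tends to one in the Bose limit. These results are parameter-free tests for any theory of the crossover.

We have not evaluated the constants in the error terms, and our proofs make no statement about $|\ln\kF a|\sim1$. That region remains open to exact treatment, as do temperatures of order $T_{\rm F}$ and unequal masses or populations.

\appendix
\section*{End Matter}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\textit{Atom numbers in a cell:} Both regimes require a bound on configurations with many atoms close together. Suppose that $S$ contains all $|k|>2$ and that $\zeta_k\ge k^2/C$ on $S$. Let $N$ count the atoms of spin $s$ in a unit square $Q$. We claim that for all $M\ge2$
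\begin{equation}
\langle N^21_{N\ge M}\rangle\le C\Big[\cA+\int_Q\dd x\,\|1_{N\ge1}\Delta_x\|^2+4^{-M}\langle1_{N\ge2}\rangle\Big].
\label{cell}
\end{equation}
For $0<t\le1$, Eq.~(\ref{AB}) gives
\begin{equation}
\psi_s(x)=c_s(1_{S^c}+v^t,x)+\frac12\int_0^t\dd\tau\,A_s(\tau,x)+\frac s2\,c^\dagger_{-s}\Big(\int_0^t\dd\tau\,v^\tau,x\Big)\Delta_x .
\end{equation}
The first and last smearing functions have squared $L^2$ norms at most $C/t$ and $Ct$. Multiply from the left by $1_{N=m-1}$, which commutes with $c^\dagger_{-s}$, take the squared norm, and integrate over $Q$. With $P_m=\langle1_{N=m}\rangle$ this yields
\begin{equation}
mP_m\le\frac Ct(P_m+P_{m-1})+Ct\,y_m,\qquad
y_m=\int_Q\dd x\Big[\int_0^\infty\!\dd\tau\,\|1_{N=m-1}A_s(\tau,x)\|^2+\|1_{N=m-1}\Delta_x\|^2\Big].
\end{equation}
Choose $t=m_0/m$ with $m_0$ a large constant. Then $m^2P_m\le\frac14(m-1)^2P_{m-1}+Cy_m$ for $m\ge m_0$. Iterating and summing over $m$ proves Eq.~(\ref{cell}). The terms $2\le m<m_0$ are covered by its last term.

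\textit{Excitations of the Fermi sea:} In the BCS regime we set $\kF=1$. Let $1_{\rm in}$ and $1_{\rm out}$ indicate the inside and outside of the Fermi circle, and put
\begin{equation}
\nu_k=|\sqrt{\varepsilon_k}-1|,\qquad \cF=2\int_k\nu_k\,|n_k-1_{\rm in}(k)| .
\end{equation}
Controlling excitations by such a weighted sum is a familiar step in rigorous work on Fermi gases, for example in Ref.~\cite{GHNS}.

Let $\alpha$ denote any operator $c_s(f1_{\rm out},x)$ or $c_s^\dagger(f1_{\rm in},x)$ with $f_k$ and $|f|_2$ bounded. These operators anticommute and annihilate the Fermi sea. For $\delta\le1$, the part $\alpha^\delta$ with $\nu_k<\delta$ has operator norm at most $C\sqrt\delta$. Any part with $\nu_k\ge\delta$ has $\|\cdot\|\le C\sqrt{\cF/\delta}$. For $\cF\le1$ it follows that
\begin{equation}
\|\alpha_1\|\le C\cF^{1/4},\qquad\|\alpha_1\alpha_2\|\le C\cF^{1/3},\qquad\|\alpha_1\alpha_2\alpha_3\|\le C\cF^{1/2}.
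\label{alpha}
\end{equation}
For the first two bounds take $\delta=\cF^{1/2}$ and $\delta=\cF^{1/3}$. The first does not need $|f|_2$ to be bounded. For the third, double $\delta$ in $\alpha_1^\delta\alpha_2^\delta\alpha_3^\delta$ one factor at a time, and anticommute each increment to the right. The change is at most $C\delta\sqrt{\cF/\delta}$, which is summable over $\delta=2^{-j}$. The parts with $\nu_k\ge1$ add $C\sqrt\cF$.

Now let $f,f'$ be bounded and square integrable, with $f_kf'_k=1$ for $|k|\le2$, and normal order $X_r(f,f')$ with respect to the Fermi sea. The constant term is $n^2$. By number conservation the quadratic terms contribute $2n\int_k(f_kf'_k-1)n_k=O(\cF)$. By Eq.~(\ref{alpha}), the quartic terms containing both $\alpha$ and $\alpha^\dagger$ are $O(\cF^{2/3})$. Hence
\begin{equation}
\langle X_r(f,f')\rangle=n^2+W_r(f,f')+W_r(f',f)^*+O(\cF^{2/3}),
\label{Wick}
\end{equation}
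where $W_r(f,f')=\langle X_r(f1_{\rm in},f'1_{\rm out})\rangle=O(\sqrt\cF)$.

\textit{Energy and contact in the BCS regime:} Take $S=\{|k|>2\}$ and $\zeta=\nu^2$, and define the renormalized coupling $\lambda$ by
\begin{equation}
\frac1\lambda=\frac1U-\int_{k\in S}\frac1{2\zeta_k}=\frac\eta{4\pi}+O(1).
\end{equation}
Let $e$ be the energy density and $e_0$ that of the free Fermi sea. We have $|\varepsilon_k-1|\ge\nu_k+1_S\zeta_k$ and $-U\|b\|^2=\|\Delta\|^2/U-2{\rm Re}\langle\Delta^\dagger b\rangle$. With $\tilde b=b-b^S$, Eq.~(\ref{SOS}) therefore gives
\begin{equation}
e-e_0\ge\cF+\tfrac12\cA+\lambda^{-1}\|\Delta-\lambda\tilde b\|^2-\lambda\|\tilde b\|^2 .
\label{low1}
\end{equation}
Each term of $\tilde b$ contains a bounded factor $c_s(1_{S^c})$, so $\|\tilde b\|\le C$.

Fix a smooth radial function $0\le\ell_k\le1$ that equals one for $|k|\le2$ and zero for $|k|\ge3$. Then $\|\tilde b-O_0(\ell)\|\le C\sqrt\cF$, and Eq.~(\ref{Wick}) gives $\|\tilde b\|\le n+C\sqrt\cF$. For small $\lambda$, Eq.~(\ref{low1}) becomes
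\begin{equation}
e-e_0+\lambda n^2\ge\tfrac12(\cF+\cA)+\lambda^{-1}\|\Delta-\lambda\tilde b\|^2-C\lambda^2 .
\label{low2}
\end{equation}

We need a matching upper bound, and we first take $T=0$. Since $e\le e_0$, Eq.~(\ref{low1}) gives $\cF+\cA+\|\Delta\|\le C\lambda$. By Eq.~(\ref{cell}), the integral of $g_{\up\dn}$ over any unit square is then bounded.

For $0\le\tau\le1$ let $Y_r(\tau)=X_r(\ell e^{\tau\varepsilon},e^{-\tau\varepsilon})$, so that $[Y_r,K]=-\partial_\tau Y_r$. The Fourier transform $p_\tau$ of $e^{-\tau\varepsilon}$ is a probability density with $p_\tau\le C/\tau$ and $\int\dd z\,|z|\,p_\tau(z)\le C\sqrt\tau$. We claim that Eq.~(\ref{stat}) gives
\begin{equation}
-\partial_\tau\langle Y_r(\tau)\rangle=\kappa\,p_{2\tau}(r)+O(\lambda\tau^{-1/2}),\qquad\kappa=\langle O_0(\ell)^\dagger\Delta\rangle .
\label{short}
\end{equation}
There are three kinds of terms.

(i) The scalar part of $M_z(f')$ gives $\int\dd z\,p_\tau(z)p_\tau(z-r)\langle O_r(\ell e^{\tau\varepsilon})^\dagger\Delta_z\rangle$. By translation invariance the average differs from $\kappa$ by at most $C\lambda(\tau+|z|+|z-r|)$. This produces the right side of Eq.~(\ref{short}).

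(ii) The rest of $M_z(f')$ and the scalar part of $M_z(f)$ are bounded by $C\|\psi\|\,|p_\tau|_2\|\Delta\|\le C\lambda\tau^{-1/2}$, by the Cauchy--Schwarz inequality.

(iii) The two remaining terms are bounded, up to an exchange of spins and a translation, by
\begin{equation*}
C\|\Delta\|\,|p_\tau|_2\int\dd z\,\dd x\,|f(z)|\,p_\tau(x)\,\|\psi_\dn(z)\psi_\up(x)\| .
\end{equation*}
The integral is bounded, because $f$ decays rapidly and $g_{\up\dn}$ has bounded integrals over unit squares.

Integrate Eq.~(\ref{short}) over $0<\tau<1$ at $r=0$. We have $\langle Y_0(0)\rangle=\kappa/U$ and $\int_0^1\dd\tau\,p_{2\tau}(0)=1/U-1/\lambda+O(1)$, while Eq.~(\ref{Wick}) gives $\langle Y_0(1)\rangle=n^2+O(\sqrt\cF)$. The divergent terms $\kappa/U$ cancel and leave
\begin{equation}
\kappa/\lambda=n^2+O(\sqrt\cF+\lambda).
\label{kappa}
\end{equation}
Since $|\kappa|\le\|O_0(\ell)\|\,\|\Delta\|$, we get $\|\Delta\|^2/\lambda^2\ge n^2-C(\sqrt\cF+\lambda)$.

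By the Hellmann--Feynman theorem, $\dd e/\dd\lambda=-\|\Delta\|^2/\lambda^2$ for almost all $\lambda$. Thus $e_1=e-e_0+\lambda n^2$ obeys $\dd e_1/\dd\lambda\le C(\sqrt\cF+\lambda)$ and $e_1(0)=0$. Equation~(\ref{low2}) gives $\cF\le2e_1+C\lambda^2$. The maximum $e_*$ of $e_1$ over $[0,\lambda]$ therefore satisfies $e_*\le C\lambda(\sqrt{e_*}+\lambda)$, and so $e_1\le C\lambda^2$.

At $T>0$ the energy density exceeds its ground-state value by at most $T\sigma$, where $\sigma$ is the entropy density. By subadditivity, $\sigma$ is at most the sum of the single-mode entropies per unit area. The Gibbs inequality for each mode then gives
\begin{equation*}
T\sigma\le\tfrac14\cF+2T\int_k\ln(1+e^{-\nu_k/4T})\le\tfrac14\cF+CT^2 .
\end{equation*}
For all $T\le1/\eta$, Eqs.~(\ref{low2}) and~(\ref{alpha}) now yield
\begin{equation}
\cF+\cA\le C\lambda^2,\qquad\|\Delta-\lambda O_0(1_{\rm in})\|\le C\lambda^{3/2}.
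\label{apriori}
\end{equation}
Consequently Eqs.~(\ref{short}) and~(\ref{kappa}) hold at these temperatures too, and $\kappa=\lambda n^2+O(\lambda^2)$.

\textit{Correlations in the BCS regime:} We start from the exact decomposition
\begin{equation}
n^2g_{\up\dn}(r)=2\,{\rm Re}\langle Y_r(0)\rangle-\langle X_r(\ell,\ell)\rangle+n^2\cR(r),\qquad
n^2\cR(r)=\|\psi_\dn(r)\psi_\up(0)-O_r(\ell)\|^2 .
\label{split}
\end{equation}
The operator in $\cR$ equals $c_\dn(1-\ell,r)c_\up(\ell,0)+\psi_\dn(r)c_\up(1-\ell,0)$. The first term has squared norm $O(\cF)$. By translation invariance, the squared norm of the second, integrated over a unit square, is at most a sum of four terms $\int_Q\dd x\,\|N_\dn^{1/2}c_\up(1-\ell,x)\|^2$. Here $N_\dn$ counts the $\dn$ atoms in a unit square, and below $N_\up$ counts the $\up$ atoms in $Q$.

The sector $N_\dn<M$ contributes at most $CM\cF$. The sector $N_\dn\ge M$ contributes at most $C\langle N_\dn(N_\up+1)1_{N_\dn\ge M}\rangle\le C\sum_s\langle N_s^21_{N_s\ge M}\rangle$, which is $O(\lambda^2+4^{-M})$ by Eq.~(\ref{cell}). Choosing $M\approx2\ln\eta$ proves the stated bound on $\cR$.

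Next we evaluate $W_r(f,f')$ for fixed smooth and rapidly decreasing $f,f'$. Remove smoothly a shell of width $\delta$ around the Fermi circle from $f1_{\rm in}$ and $f'1_{\rm out}$. By the last bound in Eq.~(\ref{alpha}), this changes $W_r$ by $O(\lambda\sqrt\delta)$. Multiply the resulting smooth functions by $e^{-\tau|\varepsilon_k-1|}$ and call them $f^\tau$ and $f'^\tau$. Their norms decay exponentially in $\tau$, and
\begin{equation*}
\langle X_r(f^0,f'^0)\rangle=\int_0^\infty\dd\tau\,\langle[X_r(f^\tau,f'^\tau),K]\rangle .
\end{equation*}
We insert Eq.~(\ref{stat}). Equations~(\ref{alpha}) and~(\ref{apriori}) give
\begin{gather*}
\langle O_r(f^\tau)^\dagger\Delta_z\rangle=\lambda f^\tau(z)f^\tau(z-r)+O(\lambda^{3/2}),\qquad
\|c_s(f'^\tau,x)\Delta_z\|=O(\lambda^{3/2}),\\
\|O_r(f'^\tau)\|+\|\psi_s(z)O_r(f'^\tau)\|=O(\lambda^{1/2}).
\end{gather*}
For the last bound we split $\psi_s$ into its bounded inside part and its outside part, and move the latter to the right. At fixed $\delta$, all errors integrate over $z$ and $\tau$ to $O(\lambda^{3/2})$, uniformly in $r$. Letting $\lambda\to0$ and then $\delta\to0$, we find
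\begin{equation}
W_r(f,f')=\lambda\int'_{k,p,q}f_kf_pf'_{k+q}f'_{p-q}\,\frac{\cos q\cdot r}{E}+o(\lambda),\qquad E=2q\cdot(k+q-p).
\label{W}
\end{equation}
The prime restricts $k,p$ to the inside and $k+q,p-q$ to the outside of the Fermi circle, and $E>0$ is the excitation energy. The integral converges absolutely, since with $1/E=\int_0^\infty\dd\tau\,e^{-\tau E}$ the momentum integral is $O(\tau^{-2})$ at large $\tau$.

Let $I_t(r)=\int'_{k,p,q}e^{-tE}\cos(q\cdot r)/E$. For fixed $0<t\le1$, Eqs.~(\ref{Wick}) and~(\ref{W}) give
\begin{equation}
2\,{\rm Re}\langle Y_r(t)\rangle-\langle X_r(\ell,\ell)\rangle=n^2+2\lambda I_t(r)+O(\lambda t)+o(\lambda),
\label{smooth}
\end{equation}
because the terms that depend on $\ell$ occur only in the combination $\ell_{k+q}\ell_{p-q}(e^{tE}-1)$.

It remains to pass from $t$ to $0$. We have $-\partial_\tau I_\tau=\int\dd z\,f(z)f'(z)f(z-r)f'(z-r)$ with $f=1_{\rm in}e^{\tau\varepsilon}$ and $f'=1_{\rm out}e^{-\tau\varepsilon}$. Here $f(z)=n+O(\tau+|z|)$ is bounded and square integrable, and $f'(z)-p_\tau(z)$ is bounded. As in (i), $-\partial_\tau I_\tau=n^2p_{2\tau}(r)+O(\tau^{-1/2})$. Comparison with Eq.~(\ref{short}) gives
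\begin{equation}
\langle Y_r(0)-Y_r(t)\rangle=\lambda[I_0(r)-I_t(r)]+O(\lambda\sqrt t)+O(\lambda^2)\big(1+\ln_+|r|^{-1}\big).
\end{equation}
Insert this and Eq.~(\ref{smooth}) into Eq.~(\ref{split}), and let $\lambda\to0$ and then $t\to0$. This proves Eq.~(\ref{BCS}) with $\Phi=8\pi I_0/n^2$. The integral $I_0$ is the one that formal first-order perturbation theory suggests, but no convergence of the perturbation series has been used.

\textit{Closed form of the profile:} At fixed $q$, write the final-state restriction in $I_0$ as $[1-1_{\rm in}(k+q)][1-1_{\rm in}(p-q)]$ and expand it, taking principal values. The term with both indicators vanishes, because $(k,p)\to(-k-q,q-p)$ reverses the sign of $E$.

The two terms with one indicator are equal. Take $q$ along the first axis and put $\xi=(k+q)_1$, so that $|\xi|\le1$. The Hilbert transform of the semicircle gives
\begin{equation}
{\rm P}\!\int_{|p|<1}\frac{\dd^2p}{(2\pi)^2}\frac1E=\frac1{8\pi^2|q|}\,{\rm P}\!\int_{-1}^1\dd p_1\,\frac{2\sqrt{1-p_1^2}}{\xi-p_1}=\frac{\xi}{4\pi|q|}.
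\end{equation}
The mean of $\xi$ over the region $|k|,|k+q|<1$ is $|q|/2$. The two terms therefore contribute $-(4\pi)^{-1}\int_{k,q}1_{\rm in}(k)1_{\rm in}(k+q)\cos q\cdot r=-n^2G(|r|)^2/4\pi$.

In the term with no indicator, let $\bar k=(k-p)/2$, so that $E=2(|\bar k+q|^2-\bar k^2)$. The $q$ integral is the standing-wave Green's function in 2D. Averaged over the direction of $\bar k$, it equals
\begin{equation}
-\frac18J_0(|\bar k||r|)\,{\rm Y}_0(|\bar k||r|)=\frac1{4\pi}\int_0^\infty\dd t\,J_0(|k-p||r|\cosh t),
\end{equation}
where ${\rm Y}_0$ is the Bessel function of the second kind and we used a tabulated integral~\cite{GR}. The integral of $J_0(|k-p|\varrho)$ over two Fermi seas is $n^2G(\varrho)^2$. Adding the contributions proves Eq.~(\ref{Phi}).

Inserting the Mellin--Barnes representation of $J_1^2$ into Eq.~(\ref{Phi}) and summing residues gives
\begin{equation}
\Phi(\varrho)=-\sum_{j\ge0}(-1)^j\Big\{2a_j\varrho^{2j}+\partial_j\Big[\frac{\Gamma(2j+1)}{4^j\Gamma(j+1)^2}\,a_j\varrho^{2j}\Big]\Big\},\qquad
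a_j=\frac{4^{-j}\,\Gamma(2j+3)}{\Gamma(j+1)\Gamma(j+2)^2\Gamma(j+3)} .
\end{equation}
The series converges rapidly. It gives $\Phi(1)\approx0.309$, $\Phi(2)\approx-0.210$, $\Phi(2.5)\approx-0.141$, and the minimum quoted in Eq.~(\ref{depth}). For $\varrho\ge2.8$ we have $\Phi\ge-2G^2>-0.2$, so no deeper minimum occurs there.

\textit{Energy in the Bose regime:} We now set $T=0$ and $\varepsilon_{\rm B}=1$. Then $a$ is a numerical constant and $|\ln n|=2|\eta|+O(1)$. Let $S$ contain all wave vectors and take $\zeta=\varepsilon+\frac12$. Equation~(\ref{SOS}) becomes
\begin{equation}
\cE\equiv e+n=\tfrac12(\cA+\cB).
\label{E}
\end{equation}
The consequence $\cE\ge0$, that dimers do not bind, is known from Ref.~\cite{Stab}. What we use is that each square in $\cA$ and $\cB$ is small, because
\begin{equation}
\cE\le Cn^2/|\eta| .
\label{Eup}
\end{equation}

To prove Eq.~(\ref{Eup}), cut off the dimer wave function smoothly at the radius $R_0=n^{-1/4}$. The normalized result $\phi$ has energy at most $-1+Ce^{-R_0/C}$. Let $F(x_1,x_2,\dots)$ be real, symmetric and normalized, and let it vanish when two arguments are closer than $3R_0$. Use the trial state $F\det[\phi(y_j-x_i)]$, with $\up$ atoms at $x_i$ and $\dn$ atoms at $y_j$. The terms of the determinant have disjoint supports and are not connected by $H$.

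A hop of $x_i$ has expectation $\omega_F\omega_\phi$, the product of the overlaps of $F$ and $\phi$ with their translates. Since $1-\omega_F\omega_\phi\le(1-\omega_F)+(1-\omega_\phi)$, the energy is at most that of the isolated dimers plus the kinetic energy of $F$. Lieb and Yngvason~\cite{LY} proved that bosonic hard disks of diameter $R_1$ and density $n$ have ground-state energy density $4\pi n^2|\ln nR_1^2|^{-1}[1+o(1)]$ as $nR_1^2\to0$. Taking for $F$ a smooth approximation to that ground state, with $R_1=3R_0$, gives Eq.~(\ref{Eup}).

\textit{Repulsion between dimers:} Write $X\simeq X'$ if $\|X-X'\|\le C\sqrt\cE$. This relation is preserved by multiplication from the left with a bounded operator. Let $v=\int_0^\infty\dd\tau\,\varphi(\tau)v^\tau$ with real square-integrable $\varphi$, and let $u=2\zeta v$. Equation~(\ref{E}) and the Cauchy--Schwarz inequality give
\begin{equation}
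c_s(u,x)\simeq s\,c^\dagger_{-s}(v,x)\Delta_x,\qquad c_s(v,x)\Delta_x\simeq0 .
\label{rel}
\end{equation}
Fix $u$ and $v$ by $\varphi=1_{[1,2]}$. Multiplying the first relation for $s=\up$ by $c_\dn(v,x)$ and using the second, we find
\begin{equation}
\Delta_x\simeq D_x\equiv c_\dn(v,x)c_\up(u,x)/|v|_2^2 .
\end{equation}
The operator $D_x$ is bounded and commutes with all annihilation operators. It also follows that $\|\Delta\|\le C\sqrt n$.

Choose $v'\ne0$ orthogonal to $v$, with $\varphi$ a combination of $1_{[1,2]}$ and $1_{[2,3]}$. The same computation shows that $Z_x=c_{-s}(v',x)c_s(u,x)\simeq0$. Therefore
\begin{equation}
0\simeq c_s(u,y)Z_x=Z_xc_s(u,y)\simeq sZ_xc^\dagger_{-s}(v,y)D_y\simeq-s\,(v'*v)(x-y)\,c_s(u,x)D_y ,
\end{equation}
where $*$ is convolution and in the last step we commuted $Z_x$ to the right. In the continuum limit, $v'*v$ and $u*v$ are nonzero radial analytic functions. Both are thus bounded away from zero on some fixed annulus.

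For $x-y$ in this annulus we get $c_s(u,x)D_y\simeq0$. We can then evaluate $c_\dn(u,y)c_\up(u,x)$ by applying Eq.~(\ref{rel}) to either factor:
\begin{equation}
(u*v)(x-y)\,D_x\simeq c_\dn(u,y)c_\up(u,x)\simeq(u*v)(x-y)\,D_y .
\end{equation}
Hence $D_x\simeq D_y$. Any vector $z$ is a sum of at most $C(1+|z|)$ vectors from the annulus. So for all $x,y$
\begin{equation}
\|\Delta_x-\Delta_y\|+\|c_s(u,y)D_x\|+\|c_s(v,y)D_x\|+\|D_yD_x\|\le C(1+|x-y|)\sqrt\cE .
\label{grad}
\end{equation}

To reach unsmeared fields take $\varphi=\frac12e^{-\tau/2}$, which gives $\bar v=1/(2\zeta+1)$. The inverse of $2\zeta\bar v$ is $w=1+1/(2\zeta)$. In real space, $w$ is a delta function plus a positive integrable kernel with an exponential tail. The function $\bar v$ is square integrable and also has an exponential tail. Convolving Eq.~(\ref{rel}) with $w$ gives
\begin{equation}
\psi_s(y)\simeq s\int\dd z\,w(y-z)\,c^\dagger_{-s}(\bar v,z)\Delta_z .
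\label{psi}
\end{equation}
Multiply by $D_x$ and replace $\Delta_z$ by $D_z$. The commutator of $D_x$ with $c^\dagger_{-s}(\bar v,z)$ is a bounded multiple of $c_\up(u,x)$ or $c_\dn(v,x)$. Equation~(\ref{grad}) therefore yields $\|\psi_s(y)D_x\|\le C(1+|x-y|)\sqrt\cE$.

Let $\Pi(x,R)$ project on the configurations that have an $\up$ atom within distance $R$ of $x$. It is bounded by the number of such atoms, so $\Pi(x,2)\Delta_x\simeq0$. Thus $\cE$ controls both a kinetic energy of the dimers, through Eq.~(\ref{grad}), and a short-range repulsion.

We extend the repulsion to longer distances, in the spirit of Dyson's lemma~\cite{Dyson,LY}. For a ground state $\Psi$, let $\Xi(x)$ be the amplitude of $\Delta_x\Psi$ on a fixed configuration of the remaining atoms. If a square $\Lambda$ of integer side $R\ge2$ contains an $\up$ atom of this configuration, then
\begin{equation}
\int_\Lambda\dd x\,|\Xi(x)|^2\le CR^2\ln R\int_\Lambda\dd x\Big[\Pi(x,2)|\Xi(x)|^2+\int_{|y-x|\le3}\dd y\,|\Xi(x)-\Xi(y)|^2\Big].
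\label{Poincare}
\end{equation}
Indeed, let $\Xi_i$ be the mean of $\Xi$ over the unit cell $i$. The first term in the bracket controls $\Xi_i$ in the occupied cell. The second controls the variances within cells and the sum $\Sigma$ of $|\Xi_i-\Xi_j|^2$ over neighboring cells. For any two cells, a cosine expansion and the Cauchy--Schwarz inequality give $|\Xi_i-\Xi_j|^2\le C\Sigma R^{-2}\sum_{k\ne0}k^{-2}\le C\Sigma\ln R$. Summing over the $R^2$ cells gives Eq.~(\ref{Poincare}).

Cover the box, with bounded overlap, by squares of side about $4R$ such that every disk of radius $R$ lies in one of them. Summing Eq.~(\ref{Poincare}) over squares, configurations and ground states, we obtain for $R\ge2$
\begin{equation}
\|\Pi(x,R)\Delta_x\|^2\le C\cE R^2\ln R,\qquad\|\Pi(y,R)\psi_\up(y)\|^2\le C\cE R^2\ln R .
\label{near}
\end{equation}
The second bound follows from the first by Eq.~(\ref{psi}), because $\Pi$ commutes with $c_\dn^\dagger$ and $\Pi(y,R)\le\Pi(z,R+|y-z|)$.

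\textit{Correlations in the Bose regime:} Equation~(\ref{near}) counts atoms that have a neighbor, whereas $g_{ss'}$ counts pairs. Let $N$ be the number of $\up$ atoms in a square of side $2^j$, and put $m_j=\|(N-1)_+\|$. Equation~(\ref{near}) gives $\langle1_{N\ge2}\rangle\le C16^j(j+1)\cE$. Equation~(\ref{cell}) then gives $m_0^2\le C\cE$.

The numbers $N_i$ in the four quarters of the square obey $(N-1)_+\le\sum_i(N_i-1)_++3\cdot1_{N\ge2}$. Hence $m_j\le4m_{j-1}+C4^j\sqrt{j\cE}$, and so $m_j\le C4^jj^{3/2}\sqrt\cE$ for $j\ge1$. For any square of side $R\ge2$ this means
\begin{equation}
\langle(N-1)_+^2\rangle\le C\cE R^4\ln^3R .
\label{pairs}
\end{equation}
Since $N(N-1)\le2(N-1)_+^2$, Eqs.~(\ref{pairs}) and~(\ref{Eup}) prove Eq.~(\ref{BECuu}).

Finally let $N$ count the $\up$ atoms in $\Lambda$ and $N'$ the $\dn$ atoms in $\Lambda'$. We have
\begin{equation}
NN'\le1_{N\ge1}N'+\tfrac32(N-1)_+^2+\tfrac12(N'-1)_+^2 .
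\end{equation}
The last two terms are covered by Eq.~(\ref{pairs}) and spin symmetry. The first has expectation $\int_{\Lambda'}\dd y\,\|1_{N\ge1}\psi_\dn(y)\|^2$, into which we insert Eq.~(\ref{psi}).

The region $|z-y|>R/2$ contributes at most $C\sqrt n\,e^{-R/C}$ to the norm. For $|z-y|\le R/2$, so does the part of $c_\up^\dagger(\bar v,z)$ supported in $\Lambda$. The remaining part commutes with $1_{N\ge1}$, and $1_{N\ge1}\le\Pi(z,CR)$. Equation~(\ref{near}) therefore gives
\begin{equation}
\|1_{N\ge1}\psi_\dn(y)\|^2\le C\cE R^2\ln R+Cne^{-R/C}.
\end{equation}
Dividing $\langle NN'\rangle$ by $n^2R^4$ and using Eq.~(\ref{Eup}) proves Eq.~(\ref{BECud}).

\end{document}
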